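\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\rr}{\mathbf{R}}
\newcommand{\B}{\mathcal{B}^s_{p,q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\n}[2]{\|#1\|_{#2}}
\newcommand{\lan}[1]{\langle #1\rangle}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}

\begin{document}

\title[The regularity threshold for Vlasov-Poisson]{The Sharp Regularity Threshold for the Vlasov-Poisson System with Polynomial Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

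\begin{abstract}
We determine the regularity needed to solve the Vlasov-Poisson system on $\rr^d\times\rr^d$, $d\ge2$, in Sobolev and Besov spaces with a polynomial velocity weight. For $s>0$, the system is locally well-posed in $H^s$ if and only if $s>\frac{d-1}{2}$. The best sufficient condition known to us was $s>\frac d2-\frac14$. In $B^s_{p,q}$ with $1\le p,q<\infty$ the threshold is $\max\{\frac{d-1}{p},\frac{2d}{p}-d\}$, and every borderline case is decided. Outside the range of well-posedness we prove norm inflation for smooth nonnegative data. The proof combines the method behind the endpoint Kato-Ponce inequalities with polynomial weights with a Kakeya-type estimate for Lipschitz flows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Commutator estimates for fractional derivatives are the standard tool for solving nonlinear transport equations in Sobolev spaces. They reduce the propagation of regularity to a Lipschitz bound on the transporting field. The regularity required of the initial data is then whatever is needed to produce this bound.

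The model result is due to Kato and Ponce \cite{KP}. With $J^s=(1-\De)^{s/2}$, $s>0$ and $1<p<\infty$, they proved
\begin{equation}\label{eq:kp}
\n{J^s(fg)-fJ^sg}{L^p}\lesssim \n{\na f}{L^\infty}\n{J^{s-1}g}{L^p}+\n{J^sf}{L^p}\n{g}{L^\infty},
\end{equation}
and used it to solve the Euler equations in $H^{s,p}(\rr^n)$ for $s>\frac np+1$. Bourgain and Li \cite{BL2} showed that the borderline space is ill-posed. Versions of \eqref{eq:kp} and of the fractional Leibniz rule were later obtained at the $L^\infty$ endpoint by Bourgain and Li \cite{BL1}, and at the $L^1$ endpoint by Oh and Wu \cite{OW1}. In \cite{OW2}, Oh and Wu extended these inequalities to all nonnegative powers of $\lan{x}=(1+|x|^2)^{1/2}$, including the powers outside the Muckenhoupt classes.

This article concerns the corresponding threshold for the Vlasov-Poisson system
\begin{equation}\label{eq:vp}
\partial_tf+v\cdot\na_xf+E\cdot\na_vf=0,\qquad E=K*\rho,\qquad \rho=\int_{\rr^d}f\,dv,\qquad f|_{t=0}=f_0.
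\end{equation}
Here $(x,v)\in\rr^d\times\rr^d$, $d\ge2$, and $K(x)=\kappa|\mathbf S^{d-1}|^{-1}x|x|^{-d}$ with $\kappa=\pm1$. The local theory for classical solutions goes back at least to Batt \cite{Ba} and Horst \cite{Ho}. Global solutions were constructed by Ukai and Okabe \cite{UO} for $d=2$, and by Pfaffelmoser \cite{Pf}, Schaeffer \cite{Sc}, and Lions and Perthame \cite{LP} for $d=3$. Loeper \cite{Lo} proved uniqueness when $\rho$ is bounded.

For data in $H^s(\rr^{2d})$, the Sobolev embedding at a fixed time makes $\na E$ bounded only if $s>\frac d2$. Velocity averages are, however, smoother than $f$. They gain half a derivative under free transport \cite{GLPS}, and a quarter of a derivative when the source contains a $v$-derivative \cite{DL}. Using the latter gain, Jeong and Tae \cite{JT} proved local well-posedness for
\begin{equation}\label{eq:jt}
s>\frac d2-\frac14,\qquad d\ge3,
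\end{equation}
when $f_0\in H^s$ has compact support in $v$. To our knowledge \eqref{eq:jt} is the best available condition, and the optimal exponent has not been determined. We determine it here, for all finite Lebesgue exponents.

Let $1\le p,q<\infty$, $s>0$, and $a>d(1-\frac1p)$. The last condition makes $\rho$ well defined. It also places the weight $\lan{v}^{ap}$ outside the Muckenhoupt class $A_p(\rr^d)$, so we are always in the regime addressed by \cite{OW2}. With $\De_k$ denoting the Littlewood-Paley operators on $\rr^{2d}$, we set
\[
\n{f}{\B}=\Big(\sum_{k\ge0}2^{ksq}\n{\lan{v}^a\De_kf}{L^p}^q\Big)^{1/q}+\mathbf 1_{\{p\ge d\}}\n{f}{L^1}.
\]
The first term is equivalent to $\n{\lan v^af}{B^s_{p,q}}$; see \cite[Chapter 6]{Tr}. The second is present only to make $K*\rho$ converge at infinity. The threshold is
\[
s_c=\max\Big\{\frac{d-1}{p},\ \frac{2d}{p}-d\Big\},
\]
and the two entries agree at $p_*=\frac{d+1}{d}$. Our first result is the following.

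\begin{thm}\label{main1}
Let $d\ge2$, $1\le p,q<\infty$ and $a>d(1-\frac1p)$. Assume that
\begin{equation}\label{eq:range}
s>s_c,\qquad\text{or}\qquad s=s_c,\quad q=1,\quad p\ne p_*.
\end{equation}
For every $R>0$ there is $T>0$ such that, whenever $\n{f_0}{\B}<R$, the system \eqref{eq:vp} has exactly one solution with
\[
f\in C([0,T];\B),\qquad E\in L^1(0,T;W^{1,\infty}).
\]
It satisfies $\sup_t\n{f(t)}{\B}\lesssim\n{f_0}{\B}$, and the map $f_0\mapsto f$ is continuous into $C([0,T];\B)$.
\end{thm}

The range \eqref{eq:range} cannot be enlarged.

\begin{thm}\label{main2}
Let $d,p,q,a$ be as above and let $s>0$. If \eqref{eq:range} fails, then for every $\ve>0$ there are a nonnegative $f_0\in C_c^\infty(\rr^{2d})$ and a time $0<t_0<\ve$ such that the smooth solution of \eqref{eq:vp} exists on $[0,t_0]$ and
\[
\n{f_0}{\B}<\ve,\qquad \n{f(t_0)}{\B}>1/\ve.
\]
\end{thm}

Taking $p=q=2$ gives the answer in the Sobolev scale.

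\begin{cor}
Let $d\ge3$, $a>\frac d2$ and $s>0$. The system \eqref{eq:vp} is locally well-posed in $\{f:\lan v^af\in H^s(\rr^{2d})\}$, in the sense of Theorem~\ref{main1}, if and only if $s>\frac{d-1}{2}$. For $d=2$ the same holds in the intersection of this space with $L^1$.
\end{cor}

We point out three features of these statements.
\begin{itemize}
\item In three dimensions the threshold is $H^1(\rr^6)$, whereas \eqref{eq:jt} requires $s>\frac54$. Compact velocity support is not needed.
\item The exponent $\frac{2d}p-d$ comes from the symmetry $f\mapsto\de^{-d}f(t,x/\de,v/\de)$. The exponent $\frac{d-1}p$ is the trace exponent for the manifold $\{x\wedge v=0\}$ of zero angular momentum.
\item The endpoint $p=1$ is included, with critical space $\mathcal B^d_{1,1}$.
\end{itemize}
Uniqueness is asserted among solutions with $E\in L^1_tW^{1,\infty}_x$. We do not address it for rougher fields.

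From \cite{OW2} we take the following scheme, whose summation step originates in \cite{BL1,OW1}. A frequency-localized operator is treated as an average of translations, and the decay of its kernel pays for the growth of the weight. Each dyadic piece is then bounded in two ways, once by a growing and once by a decaying geometric sequence, and the minimum is summed. No singular integral theory is used. This is what yields $L^\infty_x$ bounds for $\na E$, and a commutator estimate valid for $p=1$ and for our weights.

At a fixed time the dyadic bounds are too weak by the required power, so we apply the scheme after integrating in time. The gain comes from the fact that particles with different velocities separate linearly. This property survives under a Lipschitz field, and it replaces the averaging lemmas. We use it in a Kakeya-type estimate (Lemma~\ref{le:kakeya}), proved by the two-tube counting of C\'ordoba \cite{Co} and Bourgain \cite{Bo}. We use it again in an estimate along one trajectory (Lemma~\ref{le:traj}), in the spirit of \cite{Pf,Sc,Pa}. The proof of Theorem~\ref{main2} follows the strategy of \cite{BL2}: create a large Lagrangian deformation, then add an oscillating perturbation.

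Section~\ref{sec:not} fixes notation. Section~\ref{sec:field} contains the field estimates, and deduces existence and uniqueness. Section~\ref{sec:com} contains the commutator estimate and completes the proof of Theorem~\ref{main1}. Section~\ref{sec:sharp} proves Theorem~\ref{main2}. Each of the last three sections begins with its lemmas.

\section{Preliminary Notations}\label{sec:not}

Unless stated otherwise, constants in $\lesssim$ depend only on $d,p,q,s,a$ and the fixed auxiliary functions. We write $p'$ for the conjugate exponent of $p$, and
\[
z=(x,v),\qquad w(z)=\lan v^a,\qquad \n{g}{p,a}=\n{wg}{L^p(\rr^{2d})},\qquad \rho[g]=\int g\,dv.
\]
H\"older's inequality gives $\n{\rho[g]}{L^p}\lesssim\n{g}{p,a}$.

Fix a smooth even function $\varphi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\De_0=\varphi(|D|)$ and $\De_k=\varphi(2^{-k}|D|)-\varphi(2^{1-k}|D|)$ for $k\ge1$. We use the same symbols on $\rr^d$ and on $\rr^{2d}$, so that $\De_k\rho[g]=\rho[\De_kg]$. Define
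\[
\Gamma_k(z)=2^{2dk}\lan{2^kz}^{-4d},\qquad \gamma_k(x)=2^{dk}\lan{2^kx}^{-3d}.
\]
These kernels satisfy
\begin{equation}\label{eq:kernels}
\int\Gamma_k(x,v)\,dv=c\,\gamma_k(x),\qquad \gamma_m*\gamma_l\lesssim\gamma_l\quad(m\ge l),\qquad
\gamma_k\lesssim2^{dk}\sum_{j\ge0}2^{-3dj}\mathbf 1_{\{|x|<2^{j-k}\}}.
\end{equation}
Put $K_m=\De_mK$. For $m\ge1$ we have $K_m(x)=2^{m(d-1)}\Theta(2^mx)$ with a fixed Schwartz function $\Theta$. Hence
\begin{equation}\label{eq:Km}
|K_0|+|\na K_0|\lesssim\lan x^{1-d},\qquad 2^m|K_m|+|\na K_m|\lesssim\gamma_m\quad(m\ge1).
\end{equation}

In Sections~\ref{sec:field} and~\ref{sec:com} we assume \eqref{eq:range}. We put $\sigma=s_c$ if $p\neq p_*$, and $\sigma=\frac12(s_c+s)$ if $p=p_*$. Then $\sigma>0$, and $\B$ embeds in $\Y:=\mathcal B^\sigma_{p,1}$. We also put $\theta=1/p'$ if $p>1$, and $\theta=1$ if $p=1$.

For $0<T\le1$, let $\E_T$ be the set of vector fields $E(t,x)$ with
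\[
\int_0^T\big(\n{E(t)}{L^\infty}+\n{\na E(t)}{L^\infty}\big)\,dt\le\frac1{10}.
\]
It is complete in the metric of $L^1_TL^\infty:=L^1(0,T;L^\infty)$. For $E\in\E_T$, let $Z_t=(X_t,V_t)$ be the flow of the divergence-free field $b=(v,E)$. The maps $Z_t$ preserve Lebesgue measure and are uniformly bi-Lipschitz. Since $|V_t(z)-v|\le\frac1{10}$, the weights $w\circ Z_t$ and $w$ are comparable. For $E^1,E^2\in\E_T$, Gronwall's inequality gives
\begin{equation}\label{eq:flows}
|Z^1_t-Z^2_t|+|(Z^1_t)^{-1}-(Z^2_t)^{-1}|\lesssim\n{E^1-E^2}{L^1_TL^\infty}.
\end{equation}

\section{Field Estimates with Polynomial Weights}\label{sec:field}

\subsection{Lemmas}

The first two lemmas are the tools from \cite{OW2}, in the form we need.

\begin{lem}\label{le:weight}
Let $\Theta$ be a rapidly decreasing function on $\rr^{2d}$, and let $\Theta_k=2^{2dk}\Theta(2^k\cdot)$ for $k\ge0$. Then
\begin{equation}\label{eq:weight}
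w\,(|\Theta_k|*|g|)\lesssim_\Theta\Gamma_k*(w|g|).
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] $\n{|\Theta_k|*|g|}{p,a}\lesssim\n{g}{p,a}$, and $\n{\De_kg}{p,a}\lesssim_m2^{-km}\sum_{|\alpha|\le m}\n{\partial^\alpha g}{p,a}$ for every integer $m\ge0$.
\item[(ii)] If $h=\De_kg$, then $w|\na h|\lesssim2^k\,\Gamma_k*(w|h|)$.
\item[(iii)] If $h=\De_kg$ and $h^*=\Gamma_k*|h|$, then $|h|+2^{-k}|\na h|\lesssim h^*$ and
\[
|h(z)-h(z')|\lesssim2^k|z-z'|\,\big(h^*(z)+h^*(z')\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $k\ge0$, we have $w(z)\lesssim w(z')\lan{2^k(z-z')}^a$. The last factor is absorbed by the decay of $\Theta$, which proves \eqref{eq:weight}. Young's inequality then gives (i), once we write $\De_k$, $k\ge1$, as a sum of operators $2^{-km}\Theta_k*\partial^\alpha$ with $|\alpha|=m$.

Both $h$ and $2^{-k}\na h$ have the form $\Theta_k*h$ with $\Theta$ Schwartz. This gives (ii) and the first part of (iii). If $|z-z'|\le2^{-k}$, then $h^*$ is comparable to $h^*(z)$ on the segment from $z$ to $z'$, and we integrate the gradient bound. Otherwise we use $|h|\lesssim h^*$.
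\end{proof}

\begin{lem}\label{le:sum}
For $\alpha,\beta,A,B>0$,
\[
\sum_{m\in\mathbf Z}\min\{2^{m\alpha}A,\,2^{-m\beta}B\}\lesssim_{\alpha,\beta}A^{\frac{\beta}{\alpha+\beta}}B^{\frac{\alpha}{\alpha+\beta}}.
\]
\end{lem}

\begin{proof}
Split the sum where the two bounds are equal, and sum two geometric series.
\end{proof}

The next lemma contains all the geometric information that we use about the flow.

\begin{lem}\label{le:twist}
Let $E\in\E_T$. For $z,z'\in\rr^{2d}$, put $y(t)=X_t(z)-X_t(z')$ and $u(t)=V_t(z)-V_t(z')$. Then
\begin{equation}\label{eq:twist}
|t-t'|\,|u(t)|\le2\big(|y(t)|+|y(t')|\big),\qquad t,t'\in[0,T].
\end{equation}
Moreover, for every $r>0$:
\begin{enumerate}
\item[(i)] $\big|\{z:|X_t(z)-x_1|<r,\ |X_{t'}(z)-x_2|<r\}\big|\lesssim r^{2d}|t-t'|^{-d}$ for all $x_1,x_2\in\rr^d$;
\item[(ii)] $\int_0^T\mathbf 1_{\{|y(t)|<r\}}|u(t)|\,dt\le16r$.
\end{enumerate}
\end{lem}

\begin{proof}
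We have $\dot y=u$ and $|\dot u|\le\n{\na E}{L^\infty}|y|$. Fix $t$ and let $Y=\sup_{[0,T]}|y|$. Then $|u(\tau)-u(t)|\le Y/10$ for all $\tau$, and hence $Y\le|y(t)|+|u(t)|+Y/10$. It follows that $|u(\tau)-u(t)|\le\frac19(|y(t)|+|u(t)|)$. Integrating in $\tau$, we get
\[
|y(t')-y(t)-(t'-t)u(t)|\le\tfrac19|t-t'|\big(|y(t)|+|u(t)|\big),
\]
which implies \eqref{eq:twist}.

If $z$ and $z'$ lie in the set in (i), then $|u(t)|\le8r/|t-t'|$ by \eqref{eq:twist}. Thus $Z_t$ maps this set into the product of a ball of radius $r$ and a ball of radius $8r/|t-t'|$. This proves (i).

For (ii), let $I=\{t:|y(t)|<r\}$ and $U=\sup_I|u|$. We may assume $U>0$. Choose $t\in I$ with $|u(t)|\ge U/2$. By \eqref{eq:twist}, every point of $I$ lies within $8r/U$ of $t$. So $U|I|\le16r$.
\end{proof}

We can now prove the main lemma. For $G\ge0$, define
\[
\mathcal M_kG(t)=\sup_{x\in\rr^d}\int\gamma_k(x-X_t(z))\,G(z)\,dz.
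\]

\begin{lem}\label{le:kakeya}
For $E\in\E_T$ and $k\ge0$,
\[
\int_0^T\mathcal M_kG(t)\,dt\lesssim T^\theta2^{k\sigma}\n{G}{p,a}.
\]
\end{lem}

\begin{proof}
By the last inequality in \eqref{eq:kernels}, it suffices to prove that for all $r>0$,
\[
\int_0^T\sup_x\int\mathbf 1_{\{|X_t(z)-x|<r\}}G(z)\,dz\,dt\lesssim T^\theta r^d\max\{1,r^{-\sigma}\}\n{G}{p,a}.
\]
The inner integral is lower semicontinuous in $x$, so the supremum may be taken over a countable set. We may therefore replace it by evaluation at a measurable function $x(t)$. Put
\[
I_z=\{t\in[0,T]:|X_t(z)-x(t)|<r\},\qquad \mu(z)=|I_z|.
\]
By H\"older's inequality, we must show that
\begin{equation}\label{eq:mu}
\n{\mu/w}{L^{p'}}\lesssim T^\theta r^d\max\{1,r^{-\sigma}\}.
\end{equation}
If $p=1$, then $\sigma=d$, and \eqref{eq:mu} follows from $\mu\le T$.

Let $p>1$. Since $Z_t$ preserves measure and $ap'>d$,
\begin{equation}\label{eq:one}
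\int\mu\,w^{-p'}dz\lesssim Tr^d.
\end{equation}
As $\mu\le1$, this proves \eqref{eq:mu} for $r\ge1$.

Suppose $r<1$. If $\mu(z)>\lambda$, the pairs $(t,t')\in I_z\times I_z$ with $|t-t'|\ge\lambda/4$ form a set of measure at least $\lambda^2/2$. Integrating in $z$ and applying Lemma~\ref{le:twist}(i), we find
\[
\lambda^2\,|\{\mu>\lambda\}|\lesssim\iint_{|t-t'|\ge\lambda/4}r^{2d}|t-t'|^{-d}\,dt\,dt'\lesssim Tr^{2d}\lambda^{1-d},
\]
where the last step uses $d\ge2$. We use this bound on $\{\mu>r\}$ and \eqref{eq:one} on $\{\mu\le r\}$. The result is
\[
\int(\mu/w)^{p'}dz\lesssim T\Big(r^{d+p'-1}+r^{2d}\int_r^1\lambda^{p'-d-2}\,d\lambda\Big).
\]
If $p>p_*$, then $p'<d+1$, and the right side is at most $CTr^{d+p'-1}$. If $p<p_*$, it is at most $CTr^{2d}$. In both cases the bound equals $CTr^{p'(d-s_c)}$. If $p=p_*$, there is an additional factor $\log(2/r)$, which is absorbed because $\sigma>s_c$. This proves \eqref{eq:mu}.
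\end{proof}

\subsection{Proof of Existence and Uniqueness}\label{sec:exist}

For $E\in\E_T$ and $f_0\in\Y$, define
\[
\F(E,f_0)(t)=K*\rho[f_0\circ Z_t^{-1}].
\]
This expression is linear in $f_0$.

\begin{prop}\label{pr:field}
For $E,E^1,E^2\in\E_T$,
\begin{align}
\n{\F(E,f_0)}{L^1_TW^{1,\infty}}&\lesssim T^\theta\n{f_0}{\Y},\label{eq:self}\\
\n{\F(E^1,f_0)-\F(E^2,f_0)}{L^1_TL^\infty}&\lesssim T^\theta\n{f_0}{\Y}\n{E^1-E^2}{L^1_TL^\infty}.\label{eq:contr}
\end{align}
\end{prop}

\begin{proof}
Let $D=\n{E^1-E^2}{L^1_TL^\infty}$, so that $D\le1$. With $h_k=\De_kf_0$, we decompose
\[
\F(E,f_0)=K_0*\rho[f_0\circ Z_t^{-1}]+\sum_{k\ge0}\sum_{m\ge1}K_m*\rho[h_k\circ Z_t^{-1}]=:I_0+\sum_{k\ge0}\sum_{m\ge1}I_{k,m}.
\]
Superscripts $1,2$ will refer to the fields $E^1,E^2$.

\medskip\noindent\textbf{Estimate for $I_0$:}
By \eqref{eq:Km} and \eqref{eq:flows},
\[
|I_0|+|\na I_0|\lesssim\lan\cdot^{1-d}*\rho[|f_0|\circ Z_t^{-1}],\qquad
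|I_0^1-I_0^2|\lesssim D\,\lan\cdot^{1-d}*\rho[|f_0|\circ(Z^1_t)^{-1}].
\]
The function $\lan\cdot^{1-d}$ is bounded, and it belongs to $L^{p'}$ if $p<d$. So both convolutions are at most $C\n{f_0}{\Y}$. Integration in time gives a factor $T\le T^\theta$.

\medskip\noindent\textbf{First estimate for $I_{k,m}$:}
We write
\[
I_{k,m}(t,x)=\int K_m(x-X_t(z))\,h_k(z)\,dz.
\]
The bounds \eqref{eq:Km} imply $|K_m(y)-K_m(y')|\lesssim|y-y'|(\gamma_m(y)+\gamma_m(y'))$, by the argument used for Lemma~\ref{le:weight}(iii). Hence
\[
\n{I_{k,m}}{W^{1,\infty}}\lesssim\mathcal M_m|h_k|,\qquad
\n{I^1_{k,m}-I^2_{k,m}}{L^\infty}\lesssim D\big(\mathcal M^1_m|h_k|+\mathcal M^2_m|h_k|\big).
\]

\medskip\noindent\textbf{Second estimate for $I_{k,m}$:}
Now we use the smoothness of $h_k$, together with $\n{K_m}{L^1}\lesssim2^{-m}$. Since $Z_t$ is bi-Lipschitz, $\Gamma_k(Z_t^{-1}z-z')\lesssim\Gamma_k(z-Z_tz')$. Integrating in $v$ and using \eqref{eq:kernels}, we obtain
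\[
\n{\rho[h_k^*\circ Z_t^{-1}]}{L^\infty}\lesssim\mathcal M_k|h_k|(t).
\]
By Lemma~\ref{le:weight}(iii) and \eqref{eq:flows},
\begin{gather*}
|h_k\circ Z_t^{-1}|+|\na(h_k\circ Z_t^{-1})|\lesssim2^kh_k^*\circ Z_t^{-1},\\
|h_k\circ(Z^1_t)^{-1}-h_k\circ(Z^2_t)^{-1}|\lesssim2^kD\sum_{i=1,2}h_k^*\circ(Z^i_t)^{-1}.
\end{gather*}
Therefore
\[
\n{I_{k,m}}{W^{1,\infty}}\lesssim2^{k-m}\mathcal M_k|h_k|,\qquad
\n{I^1_{k,m}-I^2_{k,m}}{L^\infty}\lesssim2^{k-m}D\big(\mathcal M^1_k|h_k|+\mathcal M^2_k|h_k|\big).
\]

\medskip
We integrate both estimates in time by Lemma~\ref{le:kakeya}, and get
\[
\n{I_{k,m}}{L^1_TW^{1,\infty}}\lesssim T^\theta\min\big\{2^{m\sigma},\,2^{-m}2^{k(1+\sigma)}\big\}\n{h_k}{p,a}.
\]
The same bound, multiplied by $D$, holds for $\n{I^1_{k,m}-I^2_{k,m}}{L^1_TL^\infty}$. By Lemma~\ref{le:sum}, the minimum sums in $m$ to at most $C2^{k\sigma}$. Summing in $k$ completes the proof.
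\end{proof}

Let $\n{f_0}{\B}<R$, and let $T=T(R)$ be small. By Proposition~\ref{pr:field}, the map $\F(\cdot,f_0)$ sends $\E_T$ into itself, with Lipschitz constant at most $\frac12$ in $L^1_TL^\infty$. Its fixed point $E$ gives a solution $f(t)=f_0\circ Z_t^{-1}$ of \eqref{eq:vp}. If $\tilde f_0$ is another datum in the same ball, with field $\tilde E$, then linearity in the datum and \eqref{eq:self} give
\begin{equation}\label{eq:stab}
\n{E-\tilde E}{L^1_TL^\infty}\lesssim\n{f_0-\tilde f_0}{\Y}.
\end{equation}

For uniqueness, consider any solution in the class of Theorem~\ref{main1}. It solves a linear transport equation whose field is Lipschitz in $z$, so it equals $f_0\circ Z_t^{-1}$. On a short time interval its field belongs to $\E_{T'}$ and is a fixed point of $\F(\cdot,f_0)$. Two such solutions therefore agree for a short time. The set of times up to which they agree is closed, and the argument can be restarted at any such time. So they agree on $[0,T]$.

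\section{Commutator Estimates along the Flow}\label{sec:com}

It remains to show that the solution stays in $\B$ and depends continuously on the data. Since $s$ may exceed $1$, this does not follow from the Lipschitz bound on the flow.

\subsection{Lemmas}

We first record the classical theory of smooth solutions; compare \cite{Ba,Ho}.

\begin{lem}\label{le:smooth}
Let $f_0\in C_c^\infty$ and $T_0\le1$. Let $f=f_0\circ Z_t^{-1}$ be a solution on $[0,T_0)$ with $E\in L^1_{\rm loc}([0,T_0);W^{1,\infty})$, and suppose that $f(t)$ is supported in a fixed ball $B$. Then $f$ is smooth and extends as a smooth solution beyond $T_0$. If $\n{f_0}{C^{0,\nu}}\le M$ for some $0<\nu\le1$, then $DZ_t^{-1}$ is bounded in $C^{0,\alpha}$ for $t\le T_0$. Here $\alpha>0$ and the bound depend only on $d,B,M,\nu$.
\end{lem}

\begin{proof}
The density is bounded and compactly supported, so $E$ is bounded and log-Lipschitz. By Osgood's lemma, $Z_t^{-1}$ is uniformly H\"older continuous. Hence $\rho$ is bounded in some $C^{0,\alpha}$ with $0<\alpha<1$, and Schauder's estimate bounds $E$ in $C^{1,\alpha}$. Differentiating the characteristic equations gives the bound on $DZ_t^{-1}$.

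Inductively, a bound for $E$ in $C^{m,\alpha}$ gives bounds for $DZ_t^{-1}$ in $C^{m-1,\alpha}$, for $\rho$ in $C^{m,\alpha}$, and for $E$ in $C^{m+1,\alpha}$. Thus all derivatives of $f$ stay bounded. We continue the solution by the construction of Subsection~\ref{sec:exist}.
\end{proof}

The next lemma measures the density seen from a single trajectory.

\begin{lem}\label{le:traj}
Let $E\in\E_T$, $G\ge0$ and $\varrho(t)=\rho[G\circ Z_t^{-1}]$. For all $l\ge0$ and $z'\in\rr^{2d}$,
\[
\int_0^T\!\!\int\varrho(t,x)^p\,\gamma_l(x-X_t(z'))\,dx\,dt\lesssim2^{lp\sigma}\n{G}{p,a}^p.
\]
When $p=1$, the right side may be multiplied by $T$.
\end{lem}

\begin{proof}
For $p=1$, use $\gamma_l\le2^{ld}$ and $\sigma=d$. For $p>1$, put $\de=2^{-l}$ and $\omega(t,v)=|v-V_t(z')|+\de$. H\"older's inequality in $v$ gives
\[
\varrho^p\le L^{p-1}\int\big(w\cdot G\circ Z_t^{-1}\big)^p\omega\,dv,\qquad L=\sup_t\int w^{-p'}\omega^{-\frac1{p-1}}\,dv.
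\]
Since $ap'>d$, we have $L\lesssim1+\int_{|u|\le1}(|u|+\de)^{-\frac1{p-1}}du$. Therefore
\[
L^{p-1}\lesssim
\begin{cases}
1,&p>p_*,\\
\log^{p-1}(2/\de),&p=p_*,\\
\de^{d(p-1)-1},&p<p_*.
\end{cases}
\]
We change variables by $Z_t$ and use the notation of Lemma~\ref{le:twist}. The integral to be estimated is then at most
\[
CL^{p-1}\int(wG)^p(z)\int_0^T\gamma_l(y(t))\big(|u(t)|+\de\big)\,dt\,dz.
\]
By Lemma~\ref{le:twist}(ii) and \eqref{eq:kernels}, the time integral is at most $C\de^{1-d}$. In each of the three cases, $L^{p-1}\de^{1-d}\lesssim\de^{-p\sigma}$.
\end{proof}

\subsection{Proof of Persistence and Continuous Dependence}

Suppose first that $f_0\in C_c^\infty$, and let $f$ be the solution from Subsection~\ref{sec:exist}. By Lemma~\ref{le:smooth}, it is smooth and compactly supported. Define
\[
g_k=\De_kf,\qquad G_k(z)=\sup_{0\le t\le T}|g_k(t,Z_t(z))|,\qquad c_k=\n{G_k}{p,a},\qquad A=\sum_{k\ge0}2^{k\sigma}c_k.
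\]
The numbers $c_k$ decay faster than any power of $2^{-k}$, and $\sup_t\n{g_k(t)}{p,a}\lesssim c_k$. The following proposition takes the place of \eqref{eq:kp}.

\begin{prop}\label{pr:com}
For every $k\ge0$,
\[
\int_0^T\n{[b\cdot\na,\De_k]f}{p,a}\,dt\lesssim T^\theta\big(1+\n{f_0}{\Y}+A\big)\sum_{l\ge k-3}c_l.
\]
\end{prop}

\begin{proof}
We split
\[
[b\cdot\na,\De_k]f=\sum_{l\ge k-3}[b\cdot\na,\De_k]g_l+\sum_{l\le k-4}[b\cdot\na,\De_k]g_l=:II_1+II_2.
\]

\medskip\noindent\textbf{Estimate for $II_1$:}
Let $\Theta_k$ be the kernel of $\De_k$. Since $b$ is divergence-free,
\[
[b\cdot\na,\De_k]g(z)=\int\na\Theta_k(z-z')\cdot\big(b(z)-b(z')\big)\,g(z')\,dz'.
\]
By Lemma~\ref{le:weight}(i), the norm $\n{\cdot}{p,a}$ of this function is at most $C\n{\na b}{L^\infty}\n{g}{p,a}$. By \eqref{eq:self},
\[
\int_0^T\n{\na b}{L^\infty}\,dt\lesssim T^\theta(1+\n{f_0}{\Y}).
\]
This gives the required bound for $II_1$.

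\medskip\noindent\textbf{Estimate for $II_2$:}
For $l\le k-4$, the functions $g_l$ and $v\cdot\na_xg_l$ have Fourier support in the ball of radius $2^{k-3}$. Hence
\[
[b\cdot\na,\De_k]g_l=-\sum_{|m-k|\le2}\De_k\big(\De_mE\cdot\na_vg_l\big).
\]
Here $m\ge2$, and $\De_mE=(K_{m-1}+K_m+K_{m+1})*\rho[g_m]$. Let $\varrho=\rho[G_m\circ Z_t^{-1}]$. By \eqref{eq:Km} and Jensen's inequality,
\[
|\De_mE|^p\lesssim2^{-mp}\,\gamma_m*\varrho^p.
\]
By Lemma~\ref{le:weight}(ii), Jensen's inequality and \eqref{eq:kernels},
\[
\int(w|\na_vg_l|)^p\,dv\lesssim2^{lp}\int\gamma_l(x-X_t(z'))\,(wG_l)^p(z')\,dz'.
\]
We multiply these two bounds and integrate in $x$, using $\gamma_m*\gamma_l\lesssim\gamma_l$. This yields
\[
\n{\De_mE\cdot\na_vg_l}{p,a}^p\lesssim2^{(l-m)p}\int(wG_l)^p(z')\int\varrho(t,x)^p\,\gamma_l(x-X_t(z'))\,dx\,dz'.
\]
Lemma~\ref{le:traj} and H\"older's inequality in $t$ now give
\[
\int_0^T\n{\De_mE\cdot\na_vg_l}{p,a}\,dt\lesssim T^\theta2^{l-m}2^{l\sigma}c_lc_m.
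\]
Summing in $l$ and $m$, we obtain $\int_0^T\n{II_2}{p,a}\,dt\lesssim T^\theta A\sum_{|m-k|\le2}c_m$.
\end{proof}

The function $g_k$ solves $(\partial_t+b\cdot\na)g_k=[b\cdot\na,\De_k]f$. We integrate this equation along the flow. With $c_k^0=\n{\De_kf_0}{p,a}$, Proposition~\ref{pr:com} gives
\begin{equation}\label{eq:ck}
c_k\le c_k^0+CT^\theta\big(1+\n{f_0}{\Y}+A\big)\sum_{l\ge k-3}c_l.
\end{equation}
Multiplying by $2^{k\sigma}$ and summing, we get
\[
A\le\n{f_0}{\Y}+CT^\theta\big(1+\n{f_0}{\Y}+A\big)A.
\]
The quantity $A$ is a continuous function of $T$, and it is at most $\n{f_0}{\Y}$ at $T=0$. After decreasing $T(R)$, a continuity argument gives $A\lesssim1+R$.

We finish with a frequency envelope argument, as in \cite{Tao}. For $N\ge0$, let
\[
\omega_k^N=2^{ks}\min\{1,2^{(k-N)s/2}\}.
\]
For $l\ge k-3$ we have $\omega_k^N\lesssim2^{-(l-k)s}\omega_l^N$, uniformly in $N$. Multiply \eqref{eq:ck} by $\omega_k^N$ and take the $\ell^q$ norm. After decreasing $T(R)$ once more, the last term can be absorbed by Young's inequality. Thus
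\begin{equation}\label{eq:env}
\Big\|\Big(\omega_k^N\sup_t\n{\De_kf(t)}{p,a}\Big)_k\Big\|_{\ell^q}\lesssim\Big\|\Big(\omega_k^N\n{\De_kf_0}{p,a}\Big)_k\Big\|_{\ell^q},
\end{equation}
uniformly in $N$.

Now let $f_0^j\to f_0$ in $\B$, with all norms less than $R$. By \eqref{eq:stab} and \eqref{eq:flows}, the inverse flows converge uniformly. Approximating $f_0$ by continuous functions of compact support, we see that $f^j\to f$ in $C([0,T];L^p(w^p))$. If $p\ge d$, the convergence also holds in $C([0,T];L^1)$.

Since $p,q<\infty$, the space $C_c^\infty$ is dense in $\B$. So Fatou's lemma extends \eqref{eq:env} to all data in the ball. The case $N=0$, together with conservation of the $L^1$ norm, is the bound stated in Theorem~\ref{main1}.

As $N\to\infty$, the right side of \eqref{eq:env} tends to zero, uniformly along any convergent sequence of data. Hence the frequencies $k\ge N$ contribute a uniformly small amount to the norms of $f^j(t)$ and $f(t)$. Each of the remaining pieces is continuous in time and converges as $j\to\infty$, by Lemma~\ref{le:weight}(i). It follows that $f\in C([0,T];\B)$ and that $f^j\to f$ in this space. The proof of Theorem~\ref{main1} is complete.

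\section{Sharpness of the Range of $s$}\label{sec:sharp}

In this section $s>0$, and \eqref{eq:range} fails. We fix an integer $m>s_c$.

\subsection{Lemmas}

We construct small data which produce a large deformation in a region containing no particles.

\begin{lem}\label{le:back}
There is $c_1>0$ with the following property. For all $\mu\ge1$ and $\ve>0$, there is a nonnegative $\bar f_0\in C_c^\infty$ such that:
\begin{enumerate}
\item[(i)] $\bar f_0$ vanishes near the origin of $\rr^{2d}$, and $\n{\bar f_0}{\B}<\ve$;
\item[(ii)] the smooth solution $\bar f$ exists on $[0,1/\mu]$;
\item[(iii)] the map $\bar\Psi=\bar Z_{1/\mu}^{-1}$ fixes the origin, and its $v_1$-component satisfies $|\partial_{x_1}\bar\Psi_{v_1}(0)|\ge c_1\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth function $0\le\chi\le1$, radial in $x$ and in $v$. We require that $\chi=1$ on $\{|x|\le3,\ \frac34\le|v|\le3\}$, and that $\chi$ be supported in $\{|x|<4,\ \frac12<|v|<4\}$. Choose $\beta\in C_c^\infty(-1,1)$ with $0\le\beta\le1$ and $\beta(0)=1$. Given $0<\de_j\le u_j\le1$ and a small $\eta>0$, set
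\[
F_j(z)=u_j^{-d}\,\chi\Big(\frac z{u_j}\Big)\,\beta\Big(\frac{|x\wedge v|^2}{u_j^2\de_j^2}\Big),\qquad F^{\rm in}=\frac\eta N\sum_{j=1}^NF_j,
\]
where $|x\wedge v|^2=|x|^2|v|^2-(x\cdot v)^2$. Let $F$ be the solution with datum $F^{\rm in}$, and let $\rho,E,Z_t$ be its density, field and flow.

\medskip\noindent\textbf{Estimate for the density:}
By uniqueness, $F(t,Ox,Ov)=F(t,x,v)$ for every orthogonal matrix $O$. Hence $\rho$ is radial, and
\[
E(t,x)=\kappa\frac{x}{|x|^d}\int_0^{|x|}\rho(t,r)\,r^{d-1}\,dr.
\]
In particular, $|E|\le\n{\rho}{L^\infty}|x|$, the origin is a fixed point of the flow, and $x\wedge v$ is constant along trajectories.

Suppose $\n{\rho}{L^\infty}\le\lambda\le1$ up to a time $t\le1$. Then Gronwall's inequality gives
\begin{equation}\label{eq:free}
|Z_t^{\pm1}(z)-(x\pm tv,v)|\le C\lambda|z|.
\end{equation}
So $F_j\circ Z_t^{-1}$ is supported in $|z|\le Cu_j$ and bounded by $u_j^{-d}$. It follows that $\n{\rho(t)}{L^\infty}\le C_1\eta$, where $C_1$ depends only on $d$. If $C_1\eta<1$, a continuity argument and Lemma~\ref{le:smooth} show that $F$ exists on $[0,1]$, and that \eqref{eq:free} holds with $\lambda=C_1\eta$.

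Let $u_j\le|v|\le2u_j$ and $z'=Z_t^{-1}(0,v)$. For small $\eta$, \eqref{eq:free} gives $\chi(z'/u_j)=1$. The point $z'$ has zero angular momentum, so $F_j(z')=u_j^{-d}$. Integrating in $v$ and summing in $j$, we conclude that
\[
c\eta\le\rho(t,0)\le C_1\eta,\qquad0\le t\le1.
\]
The constants are independent of $N,u_j,\de_j$.

\medskip\noindent\textbf{Estimate for the deformation:}
We have $\na E(t,0)=\kappa d^{-1}\rho(t,0)I$. Thus $DZ_t(0)$ is the tensor product of the $d\times d$ identity with the fundamental matrix of
\[
\ddot y=\kappa d^{-1}\rho(t,0)\,y.
\]
Let $y(0)=1$ and $\dot y(0)=0$. We now fix $\eta$ so small that $y\ge\frac12$ on $[0,1]$. Then $|\dot y(1)|\ge c_1:=c\eta/(2d)$. The fundamental matrix has determinant one, so the lower left entry of its inverse at time $1$ is $-\dot y(1)$.

Define
\[
\bar f(t,x,v)=\mu^{2-d}F(\mu t,x,v/\mu).
\]
This function solves \eqref{eq:vp} on $[0,1/\mu]$. Its flow is conjugate to $Z_{\mu t}$ by the map $(x,v)\mapsto(x,\mu v)$. This proves (ii) and (iii). It is also clear that $\bar f_0$ vanishes near the origin.

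\medskip\noindent\textbf{Estimate for the norm:}
We show that $\n{\bar f_0}{\B}\to0$ as $N\to\infty$, with $\mu$ fixed. Since $\mathcal B^{s_c}_{p,2}$ embeds in $\B$ when $s<s_c$, we may assume $s=s_c$. Then either $q>1$, or $q=1$ and $p=p_*$.

Let $\bar F_j(x,v)=F_j(x,v/\mu)$. In the rest of this proof, constants may depend on $\mu$. On the support of $F_j$, the point $x$ lies within $2\de_j$ of the line $\rr v$. Therefore
\[
|\operatorname{supp}\bar F_j|\lesssim u_j^{d+1}\de_j^{d-1},\qquad |\partial^\alpha\bar F_j|\lesssim u_j^{-d}\de_j^{-|\alpha|}.
\]
We choose the parameters as follows:
\[
\begin{array}{lll}
u_j=1,&\de_j=8^{-j},&\text{if }q>1\text{ and }p\ge p_*;\\
u_j=8^{-j},&\de_j=8^{-j},&\text{if }q>1\text{ and }p<p_*;\\
u_j=8^{-j},&\de_j=8^{-N},&\text{if }q=1\text{ and }p=p_*.
\end{array}
\]
In all three cases,
\[
\n{\partial^\alpha\bar F_j}{p,a}\lesssim\de_j^{s_c-|\alpha|},\qquad\sum_j\n{\bar F_j}{L^1}\lesssim\sum_j\de_j\lesssim1.
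\]

In the first two cases, Lemma~\ref{le:weight}(i) gives
\[
2^{ks_c}\n{\De_k\bar F_j}{p,a}\lesssim\min\big\{(2^k\de_j)^{s_c},(2^k\de_j)^{s_c-m}\big\}.
\]
By Young's inequality for sequences, $\n{\sum_j\bar F_j}{\B}\lesssim N^{1/q}$.

In the third case the supports are disjoint. With $\de=8^{-N}$, we get $\n{\partial^\alpha\sum_j\bar F_j}{p,a}\lesssim N^{1/p}\de^{s_c-|\alpha|}$. Lemmas~\ref{le:weight}(i) and~\ref{le:sum} then give $\n{\sum_j\bar F_j}{\B}\lesssim N^{1/p}$, and here $p>1$.

In every case the bound is $o(N)$, which proves (i).
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

Fix $\ve>0$. Let $\mu>\max\{1,1/\ve\}$ be a large number, to be chosen below, and put $t_0=1/\mu$. Take $\bar f$ from Lemma~\ref{le:back}, with $\n{\bar f_0}{\B}<\ve/2$. Define
\[
M=|\partial_{x_1}\bar\Psi_{v_1}(0)|\ge c_1\mu,\qquad\vartheta(z)=\frac{\pi}{M}\,\partial_{x_1}\bar\Psi_{v_1}(z).
\]
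Choose an open ball $U$ about the origin such that $\bar f(t_0)$ vanishes near $\overline U$ and $|e^{i\vartheta}-1|\ge1$ on $U$. Let $\psi\ge0$ be smooth, with compact support in the intersection of $\bar\Psi(U)$ with the unit ball. For large $\Lambda$, set
\[
f_0^\Lambda=\bar f_0+g^\Lambda,\qquad g^\Lambda(z)=\Lambda^{-s}\psi(z)\big(1+\cos(\Lambda v_1)\big).
\]
These data are smooth, nonnegative and compactly supported.

\medskip\noindent\textbf{Estimate for the data:}
For $|\alpha|\le m$, we have $\n{\partial^\alpha g^\Lambda}{p,a}\lesssim\Lambda^{|\alpha|-s}(\n{\psi}{L^p}+o(1))$ as $\Lambda\to\infty$. By Lemmas~\ref{le:weight}(i) and~\ref{le:sum},
\[
\limsup_{\Lambda\to\infty}\n{g^\Lambda}{\B}\le C_2\n{\psi}{L^p},
\]
where $C_2$ is independent of $\psi$ and $\mu$. We normalize $\n{\psi}{L^p}=\ve/(4C_2)$. Then $\n{f_0^\Lambda}{\B}<\ve$ for large $\Lambda$.

\medskip\noindent\textbf{Estimate for the flow:}
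In this step, constants may depend on $\bar f$ and $\psi$. Let $e(t)=\int_0^t\n{E^\Lambda-\bar E}{L^\infty}\,d\tau$. Since $\bar E$ is Lipschitz, the two flows differ by at most $Ce(t)$, and so do their inverses. As long as $e(t)\le1$, the supports stay in a fixed ball. Since $\bar f_0$ is Lipschitz, it follows that
\[
e'(t)\lesssim\n{f^\Lambda(t)-\bar f(t)}{L^\infty}\lesssim\Lambda^{-s}+e(t).
\]
Thus $e\lesssim\Lambda^{-s}$. By Lemma~\ref{le:smooth}, the solution $f^\Lambda$ exists on $[0,t_0]$ for large $\Lambda$, and $\Psi^\Lambda:=(Z^\Lambda_{t_0})^{-1}$ converges uniformly to $\bar\Psi$.

The data are bounded in $C^{0,\nu}$ with $\nu=\min\{s,1\}$. So Lemma~\ref{le:smooth} also bounds $D\Psi^\Lambda$ in $C^{0,\alpha}$, uniformly in $\Lambda$. By interpolation, $D\Psi^\Lambda\to D\bar\Psi$ uniformly.

\medskip\noindent\textbf{Estimate for the solution:}
Let $h$ be the vector of length $\pi/(M\Lambda)$ in the $x_1$-direction, and let $D_hg=g(\cdot+h)-g$. For large $\Lambda$, we have $f^\Lambda(t_0)=g^\Lambda\circ\Psi^\Lambda$ on a fixed neighborhood of $\overline U$. By the previous step,
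\[
\Lambda\Psi^\Lambda_{v_1}(z+jh)=\Lambda\Psi^\Lambda_{v_1}(z)+j\vartheta(z)+o(1),\qquad0\le j\le m,
\]
uniformly on $U$. Consequently, again uniformly on $U$,
\[
\Lambda^sD_h^mf^\Lambda(t_0,z)=\psi(\Psi^\Lambda(z))\operatorname{Re}\Big[e^{i\Lambda\Psi^\Lambda_{v_1}(z)}\big(e^{i\vartheta(z)}-1\big)^m\Big]+o(1).
\]
We take the $L^p(U)$ norm and change variables by the measure-preserving map $\Psi^\Lambda$. The exponential becomes $e^{i\Lambda v_1}$, and its coefficient converges uniformly to the continuous function $\psi\,(e^{i\vartheta\circ\bar Z_{t_0}}-1)^m$. Averaging over the fast oscillation gives
\[
\liminf_{\Lambda\to\infty}\Lambda^s\n{D_h^mf^\Lambda(t_0)}{L^p}\ge\Big(\frac1{2\pi}\int_0^{2\pi}|\cos\tau|^p\,d\tau\Big)^{1/p}\n{\psi}{L^p}\ge\frac12\n{\psi}{L^p}.
\]
On the other hand, $0<s<m$. So Bernstein's inequality and Lemma~\ref{le:sum} give, for every $g$,
\[
\n{D_h^mg}{L^p}\lesssim\sum_{k\ge0}\min\{(2^k|h|)^m,1\}\,2^{-ks}\n{g}{\B}\lesssim|h|^s\n{g}{\B}.
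\]
Combining the last two displays, we obtain
\[
\liminf_{\Lambda\to\infty}\n{f^\Lambda(t_0)}{\B}\ge cM^s\n{\psi}{L^p}\ge c\,(c_1\mu)^s\frac{\ve}{4C_2},
\]
with $c>0$ independent of $\mu$. We choose $\mu$ so that the right side exceeds $1/\ve$, and then take $\Lambda$ large. This proves Theorem~\ref{main2}.

\end{document}
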